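# One LP Decoder inside the Other: A Short Proof of the Connection between Channel Coding and Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimakis and Vontobel proved that a zero-one matrix that corrects a set of bit flips under channel coding linear programming decoding (CC-LPD) also recovers every real signal supported on that set under compressed sensing linear programming decoding (CS-LPD). We derive this theorem directly from the definitions of the two decoders. After a change of signs, each real measurement equation cuts the unit cube in a polytope whose vertices satisfy the corresponding parity check. This observation removes the need for the inequality description of the fundamental cone and for the reduction to the all-zero codeword. The accompanying approximation guarantees follow with their original constants.

## I. Introduction

Two decoding methods take their name from linear programming. The one studied by Candès and Tao [2], called **CS-LPD** below, looks for a sparse real vector by minimizing the $\ell_1$ norm. The one introduced by Feldman, Wainwright, and Karger [3], called **CC-LPD** below, looks for a binary codeword by minimizing a linear cost over the fundamental polytope.

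In answer to a question raised in [2], Dimakis and Vontobel [1] showed that guarantees for **CC-LPD** carry over to **CS-LPD** when both use the same zero-one matrix.

- Their main result concerns the binary symmetric channel (BSC). If **CC-LPD** corrects the flips on a set $\mathcal S$, then **CS-LPD** recovers all signals supported on $\mathcal S$. In particular, correcting any $k$ flips implies recovering all $k$-sparse signals (Theorem 5 and Corollary 6 below).
- Channels with bounded log-likelihood ratios lead to $\ell_1/\ell_1$ guarantees (Theorem 7).
- The pseudo-weight for the additive white Gaussian noise channel (AWGNC) and the max-fractional weight lead to $\ell_2/\ell_1$ and $\ell_\infty/\ell_1$ guarantees (Theorem 8).
- The binary erasure channel (BEC) corresponds to back-substitution with known support (Theorem 9).

The simplest earlier proof of the main result that we know is the one in [1], whose route is kept in the journal version [4]. It has four ingredients.

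1. By the symmetry of the fundamental polytope, success of **CC-LPD** is reduced to a condition on the fundamental cone at the all-zero codeword.
2. This cone is shown to contain every non-negative vector in which, at each check, no entry exceeds the sum of the others.
3. The absolute value of a real nullspace vector is shown to satisfy these inequalities, an observation of Smarandache and Vontobel [5].
4. The resulting nullspace property is shown to imply recovery.

The third ingredient is one triangle inequality, but it reaches the decoder only through the first two, which [1] quotes from the literature. In particular, it needs the harder direction of [1, Lemma 7], namely that a vector obeying the inequalities can be decomposed into local codewords at every check. This comes from the inequality description of the parity polytope [3], [6], or from a separate decomposition argument (cf. [7], [8]).

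We replace the first three ingredients by one lemma with a one-paragraph proof (Lemma 4). The idea is to keep the measurement *equations* instead of weakening them to inequalities. An equation with coefficients $0,\pm1$ and an integer right-hand side cuts the cube in a polytope with zero-one vertices, and at these vertices it can be read modulo 2. The complete proof of the main result consists of Lemma 1, identity (2), Lemma 4, and the few lines under Theorem 5. It uses nothing beyond the basic description of a polytope by its vertices.

Several parts of the argument are not new. The use of absolute values of nullspace vectors comes from [1], [5]. Lemma 1 is the usual estimate behind the fourth ingredient (see, e.g., [1], [9]). The integrality of our slices of the cube is classical, being the one-row case of the Hoffman–Kruskal theorem [10], and we prove it in place. Constant-weight slices were used to describe the parity polytope by Yannakakis [11] and by Barman, Liu, Draper, and Recht [12]. Our contribution is to let the signs of the nullspace vector select the slice, and thereby to pass directly from one decoder to the other.

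Section II fixes notation, and Sections III and IV define the decoders. Section V proves the lemma that links them, Section VI derives the guarantees, and Section VII concludes.

## II. Basic Notation

Throughout, $H\in\{0,1\}^{m\times n}$ has rows $h_1^{\mathsf T},\dots,h_m^{\mathsf T}$. Arithmetic is over $\mathbb R$ unless stated otherwise, and $\mathcal N\triangleq\{\nu\in\mathbb R^n\mid H\nu=0\}$.

For a vector $a$, we write $|a|$ for its entrywise absolute value, $\operatorname{supp}(a)$ for its support, and $a_{\mathcal S}$ for its restriction to $\mathcal S\subseteq\{1,\dots,n\}$. The set $\mathcal S$ has size $\#\mathcal S$ and complement $\overline{\mathcal S}$. A vector is $k$-sparse if $\|a\|_0\triangleq\#\operatorname{supp}(a)\le k$.

## III. Compressed Sensing Linear Programming Decoding

### A. The Setup

A signal $e\in\mathbb R^n$ is observed through $s=He$. The sparsest-solution problem and its relaxation are

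$$\boxed{\textbf{CS-OPT}:\quad\text{minimize }\|e'\|_0\quad\text{subject to }He'=s,}$$

$$\boxed{\textbf{CS-LPD}:\quad\text{minimize }\|e'\|_1\quad\text{subject to }He'=s.}$$

The symbol $\hat e$ denotes an arbitrary minimizer of **CS-LPD**. We say that **CS-LPD** *recovers* $e$ if $e$ is the only minimizer.

### B. A Bound on the Error of CS-LPD

**Lemma 1.** *The error $\nu\triangleq\hat e-e$ lies in $\mathcal N$, and for every set $\mathcal S$,*

$$\|\nu\|_1-2\|\nu_{\mathcal S}\|_1=\|\nu_{\overline{\mathcal S}}\|_1-\|\nu_{\mathcal S}\|_1\le 2\|e_{\overline{\mathcal S}}\|_1. \tag{1}$$

*Proof.* We have $H\hat e=He$ and $\|\hat e\|_1-\|e\|_1\le0$. By the triangle inequality, $|\hat e_i|-|e_i|$ is at least $-|\nu_i|$ and also at least $|\nu_i|-2|e_i|$. Sum the first bound over $\mathcal S$ and the second over $\overline{\mathcal S}$. ∎

## IV. Channel Coding Linear Programming Decoding

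### A. The Setup

**Definition 2** ([3]). The local codes, the code, and the fundamental polytope of $H$ are

$$\mathcal C_j\triangleq\{v\in\{0,1\}^n\mid\langle h_j,v\rangle\text{ is even}\},\qquad \mathcal C\triangleq\bigcap_j\mathcal C_j,\qquad \mathcal P\triangleq\bigcap_j\operatorname{conv}(\mathcal C_j).$$

A codeword $x\in\mathcal C$ is sent over a memoryless channel. From the output $y$, the receiver forms the log-likelihood ratios $\lambda_i\triangleq\log\bigl(P(y_i|0)/P(y_i|1)\bigr)$ and solves

$$\boxed{\textbf{CC-LPD}:\quad\text{minimize }\langle\lambda,z\rangle\quad\text{subject to }z\in\mathcal P.}$$

We say that **CC-LPD** *recovers* $x$ if $x$ is the only minimizer. Thus a tie is a failure, in agreement with [1, Lemma 8].

Let $\gamma_i\triangleq(1-2x_i)\lambda_i$ be the log-likelihood ratio in favor of the transmitted bit. Every $z\in[0,1]^n$ satisfies $z_i-x_i=(1-2x_i)|z_i-x_i|$, and so

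$$\langle\lambda,z\rangle-\langle\lambda,x\rangle=\langle\gamma,|z-x|\rangle. \tag{2}$$

If a BSC with crossover probability in $(0,1/2)$ flips exactly the bits in $\mathcal S$, then $\gamma$ equals $-L$ on $\mathcal S$ and $+L$ on $\overline{\mathcal S}$, for a constant $L>0$.

### B. Definition of Pseudo-Weights

The following quantities are not needed for the main theorem. They appear in the hypotheses of Corollary 6 and Theorem 8.

**Definition 3** (see [1, Definition 9]). Let $\omega\in\mathbb R^n_{\ge0}$ be non-zero. For $r=0,\dots,n$, let $F(r)$ be the sum of its $r$ largest entries, and interpolate $F$ linearly between integers. Set

$$w^{\rm BSC}(\omega)\triangleq2\min\{\xi\mid F(\xi)=\tfrac12\|\omega\|_1\},$$

$$w^{\rm AWGNC}(\omega)\triangleq\frac{\|\omega\|_1^2}{\|\omega\|_2^2},\qquad w^{\text{max-frac}}(\omega)\triangleq\frac{\|\omega\|_1}{\|\omega\|_\infty}.$$

Each of these weights $w$ is invariant under positive scaling. Its infimum over $\mathcal P\setminus\{0\}$ is denoted by $w_{\min}(H)$.

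## V. A Direct Bridge Between CS-LPD and CC-LPD

Start at a codeword and move each coordinate into the cube by the magnitude of the corresponding entry of a nullspace vector. The next lemma shows that the point reached is feasible for **CC-LPD**.

**Lemma 4.** *Let $x\in\mathcal C$, and let $\nu\in\mathcal N$ satisfy $\|\nu\|_\infty\le1$. Then the point $z\in[0,1]^n$ defined by $|z-x|=|\nu|$ lies in $\mathcal P$.*

*Proof.* Write $z-x=D\nu$, where $D$ is diagonal with diagonal entries $\pm1$. Fix a row $j$ and put $a\triangleq Dh_j\in\{0,\pm1\}^n$. Since $\langle a,z-x\rangle=\langle h_j,\nu\rangle=0$, the point $z$ belongs to the polytope

$$\mathcal Q\triangleq\{v\in[0,1]^n\mid\langle a,v\rangle=\langle a,x\rangle\}.$$

Let $v$ be a vertex of $\mathcal Q$, so that $v$ is uniquely determined by the constraints that are tight at it. The only tight constraint that can involve a fractional coordinate is the single equation. Hence there is at most one fractional coordinate $v_i$, and it must have $a_i=\pm1$. But then solving the equation for $v_i$ gives an integer. Thus $v\in\{0,1\}^n$. Because $a\equiv h_j\pmod 2$,

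$$\langle h_j,v\rangle\equiv\langle a,v\rangle=\langle a,x\rangle\equiv\langle h_j,x\rangle\equiv0\pmod2 .$$

All vertices of $\mathcal Q$ therefore lie in $\mathcal C_j$, and so $z\in\operatorname{conv}(\mathcal C_j)$. This holds for every $j$. ∎

Taking $x=0$ shows that every non-zero $\nu\in\mathcal N$ satisfies

$$\frac{|\nu|}{\|\nu\|_\infty}\in\mathcal P,\qquad\text{and hence}\qquad w(|\nu|)\ge w_{\min}(H) \tag{3}$$

for each weight in Definition 3.

*Remark.* The bridge lemma [1, Lemma 11] places $|\nu|$ in the conic hull of $\mathcal P$. Statement (3) is stronger, since it gives membership in $\mathcal P$ itself at the largest scale that fits in the cube. The cone inequalities alone do not imply this. For $H=(1\ 1\ 1)$, the vector $(1,1,1)$ lies in both the cone and the cube, but not in $\mathcal P$.

## VI. Translation of Performance Guarantees

### A. From the BSC to Exact Recovery

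**Theorem 5** (main theorem of [1]). *Suppose that **CC-LPD** recovers some codeword $x$ when the BSC flips exactly the bits in $\mathcal S$. Then **CS-LPD** recovers every $e\in\mathbb R^n$ with $\operatorname{supp}(e)\subseteq\mathcal S$.*

*In particular, let $k\le n$. If **CC-LPD** corrects every pattern of $k$ flips, then every $k$-sparse $e$ is the unique solution of both **CS-LPD** and **CS-OPT**.*

*Proof.* Suppose that $\nu\triangleq\hat e-e\ne0$. After scaling $e$ and $\hat e$ by a common positive factor, we may assume $\|\nu\|_\infty\le1$. Lemma 4 gives a point $z\in\mathcal P\setminus\{x\}$ with $|z-x|=|\nu|$. Then

$$\langle\lambda,z\rangle-\langle\lambda,x\rangle\overset{\rm(a)}{=}L\bigl(\|\nu_{\overline{\mathcal S}}\|_1-\|\nu_{\mathcal S}\|_1\bigr)\overset{\rm(b)}{\le}0,$$

where step (a) is (2), and step (b) is (1) with $e_{\overline{\mathcal S}}=0$. So $x$ is not the only minimizer of **CC-LPD**, a contradiction.

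Under the second hypothesis, it follows that **CS-LPD** recovers every $k$-sparse vector. If $e$ is $k$-sparse, then so is any solution $e'$ of **CS-OPT**. Each of them is then the unique minimizer of **CS-LPD** for the same $s$, so $e'=e$. ∎

This completes the proof of the main result. Its pseudo-weight form is as follows.

**Corollary 6** ([1, Lemma 12]). *Let $k\le n$ be a non-negative integer with $w^{\rm BSC}_{\min}(H)>2k$. Then $\|\nu_{\mathcal S}\|_1<\|\nu_{\overline{\mathcal S}}\|_1$ for all non-zero $\nu\in\mathcal N$ and all $\mathcal S$ with $\#\mathcal S\le k$. Moreover, every $k$-sparse $e$ is the unique solution of both **CS-LPD** and **CS-OPT**.*

*Proof.* Let $\omega\in\mathcal P\setminus\{0\}$ and $\#\mathcal S\le k$. Since $F$ is non-decreasing and $k<w^{\rm BSC}(\omega)/2$,

$$\|\omega_{\mathcal S}\|_1\le F(k)<\tfrac12\|\omega\|_1 .$$

By (3), this gives the first claim. By (2), it also shows that **CC-LPD** recovers $x=0$ from any $k$ flips, so Theorem 5 applies. ∎

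### B. From Bounded Log-Likelihood Ratios to $\ell_1/\ell_1$ Guarantees

This translation is described only informally in [1, Section VI-B]. We make it precise by requiring **CC-LPD** to succeed when the wrong bits appear more reliable than the correct ones.

**Theorem 7.** *Let $C>1$ and $L>0$. Suppose that **CC-LPD** recovers a codeword from an output whose log-likelihood ratios are finite and satisfy $\gamma_i\le-CL$ on $\mathcal S$ and $\gamma_i\le L$ on $\overline{\mathcal S}$. Then*

$$C\|\nu_{\mathcal S}\|_1\le\|\nu_{\overline{\mathcal S}}\|_1\qquad\text{for all }\nu\in\mathcal N, \tag{4}$$

*with strict inequality for $\nu\neq0$. Whenever (4) holds, every $e\in\mathbb R^n$ satisfies*

$$\|e-\hat e\|_1\le2\,\frac{C+1}{C-1}\,\|e_{\overline{\mathcal S}}\|_1 .$$

*Proof.* By scaling, it suffices to prove the strict form of (4) for $\|\nu\|_\infty=1$. In that case Lemma 4 and (2) give

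$$0<\langle\gamma,|\nu|\rangle\le L\bigl(\|\nu_{\overline{\mathcal S}}\|_1-C\|\nu_{\mathcal S}\|_1\bigr).$$

For $\nu=\hat e-e$, condition (4) reads $\|\nu_{\mathcal S}\|_1\le\|\nu\|_1/(C+1)$. Inserting this in (1) gives the error bound, which is that of [1, Theorem 5]. ∎

### C. From Pseudo-Weights to $\ell_2/\ell_1$ and $\ell_\infty/\ell_1$ Guarantees

Here we follow the norm estimates of [1], treating both norms at once. The link to the code now comes from (3).

**Theorem 8** ([1, Theorems 13 and 14]). *Let $e\in\mathbb R^n$ and $\#\mathcal S=k\ge1$.*

*(i) If $w^{\rm AWGNC}(|\nu|)\ge C'>4k$ for all non-zero $\nu\in\mathcal N$, then*

$$\|e-\hat e\|_2\le\frac1{\sqrt{C'/(4k)}-1}\cdot\frac{\|e_{\overline{\mathcal S}}\|_1}{\sqrt k}.$$

*(ii) If $w^{\text{max-frac}}(|\nu|)\ge C'>2k$ for all non-zero $\nu\in\mathcal N$, then*

$$\|e-\hat e\|_\infty\le\frac1{C'/(2k)-1}\cdot\frac{\|e_{\overline{\mathcal S}}\|_1}{k}.$$

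*In each case, the condition $w(|\nu|)\ge C'$ holds whenever $w_{\min}(H)\ge C'$.*

*Proof.* Put $(p,\rho)=(2,\sqrt{C'})$ in case (i) and $(p,\rho)=(\infty,C')$ in case (ii). For $\nu=\hat e-e$,

$$\bigl(\rho-2k^{1-1/p}\bigr)\|\nu\|_p\overset{\rm(a)}{\le}\|\nu\|_1-2\|\nu_{\mathcal S}\|_1\overset{\rm(b)}{\le}2\|e_{\overline{\mathcal S}}\|_1 .$$

Step (a) combines the hypothesis $\|\nu\|_1\ge\rho\|\nu\|_p$ with Hölder's inequality $\|\nu_{\mathcal S}\|_1\le k^{1-1/p}\|\nu\|_p$, and step (b) is (1). Dividing by the positive factor on the left gives both bounds. The last assertion follows from (3). ∎

### D. From the BEC to Back-Substitution

The erasure statement of [1] rests on the equivalence of **CC-LPD** and peeling [3]. It is independent of the bridge, and we prove it only for completeness.

When the bits in $\mathcal S$ are erased, recovery by **CC-LPD** means that $x$ is the only point of $\mathcal P$ that agrees with $x$ outside $\mathcal S$. Back-substitution starts with the set of unknowns $\mathcal T=\mathcal S$. Whenever $\operatorname{supp}(h_j)\cap\mathcal T=\{i\}$ for some $j$, it solves equation $j$ for coordinate $i$ and deletes $i$ from $\mathcal T$. It succeeds if $\mathcal T$ becomes empty. This deletion rule does not depend on the field or on the values of the signal.

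**Theorem 9.** *The decoder **CC-LPD** recovers $x$ from erasures on $\mathcal S$ if and only if back-substitution succeeds for real signals with known support $\mathcal S$.*

*Proof.* Suppose that $z\in\mathcal P$ agrees with $x$ outside $\mathcal T$ and that $\operatorname{supp}(h_j)\cap\mathcal T=\{i\}$. Write $z$ as a convex combination, with positive weights, of words of $\mathcal C_j$. Since $x$ is binary, each of these words agrees with $x$ outside $\mathcal T$, and then by parity also at $i$. So $z_i=x_i$. By induction, success of back-substitution forces $z=x$.

Suppose instead that the process stops at $\mathcal T\ne\emptyset$, so that no row meets $\mathcal T$ exactly once. For each $j$, the words of $\mathcal C_j$ that agree with $x$ outside $\mathcal T$ form an affine space over $\mathbb F_2$ on which no coordinate in $\mathcal T$ is constant. Their average equals $1/2$ on $\mathcal T$ and $x$ elsewhere. This point is the same for every $j$, so it lies in $\mathcal P\setminus\{x\}$, and **CC-LPD** fails. ∎

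## VII. Conclusions

Up to scaling and changes of sign, every feasible direction of **CS-LPD** is a feasible direction of **CC-LPD** at every codeword. We obtained this inclusion from the vertices of a single slice of the cube, and it yields the translation theorem of [1] without any description of the fundamental polytope or cone by inequalities.

The proof also shows why the translation goes in one direction. A real nullspace vector uses the same signs $D$ at all checks, whereas $\mathcal P$ imposes no such consistency. For example, the matrix with rows $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ is invertible over $\mathbb R$, so **CS-LPD** recovers every signal. Its binary code contains $(1,1,1)$, so **CC-LPD** cannot correct two flips. A converse to Theorem 5 would therefore need further assumptions on $H$.
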